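% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\document
\topmatter
\title
Algebraic independence of rigid analytic regulators and of special values of $L$-functions
\endtitle
\abstract We determine all algebraic relations among the values of the rigid analytic regulator on the $K_2$ of Mumford curves over global function fields. We also prove a Beilinson formula for the determinant of this regulator, and the algebraic independence of the analogous special values for cusp forms on $GL_n$ which are Steinberg at infinity.
\endabstract
\footnote" "{\it 2020 Mathematics Subject Classification. \rm 19F27 (primary), 11J85, 11G20, 11R58 (secondary).}
\endtopmatter

\heading 1. Introduction
\endheading

\definition{Motivation 1.1} Let $F$ be a global function field of characteristic $p$, let $K$ be its completion at a place $\infty$, and let $X$ be a curve of genus $g$ over $F$ which becomes a Mumford curve over $K$. The rigid analytic regulator of P\'al [18] attaches to each $\alpha\in K_2(X)$ a $K^*$-valued harmonic cochain $\{\alpha\}$ on the reduction graph of $X$. In a basis of the homology of the graph this cochain amounts to $g$ numbers $\{\alpha\}_1,\ldots,\{\alpha\}_g\in K^*$.

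Two things are expected of the complex regulator on which the construction is modelled. Its values are periods, so they should satisfy no algebraic relation without a geometric cause. By Beilinson's conjecture its determinant should give a special value of the $L$-function. We prove the analogues of both statements, together with an independence theorem for the special values themselves.
\roster
\item"$(i)$" For any finite collection of curves and elements of $K_2$, all algebraic relations among the values of the regulator follow from multiplicative ones. These are cut out by an abelian subvariety of the product of the Jacobians (Theorem 4.2). In particular every value is a root of unity or transcendental. If the Jacobian of $X$ is simple and $\{\alpha\}$ has infinite order, then $\{\alpha\}_1,\ldots,\{\alpha\}_g$ are algebraically independent.
\item"$(ii)$" For any $g$ elements of $K_2(X)$ which are integral away from $\infty$, an exact formula relates the determinant of their regulators to the leading term at $s=0$ of the $p$-adic $L$-function of $X$ (Theorem 5.2).
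\item"$(iii)$" Let $\pi$ be a cuspidal representation of $GL_n$, $n\geq2$, which is Steinberg at $\infty$, and let $E$ be its field of coefficients. The corresponding leading term consists of $[E:\Bbb Q]$ elements of $K^*$. As $n$ and the Galois conjugacy class of $\pi$ vary, all these numbers are algebraically independent (Theorem 6.2).
\endroster
In $(i)$ and $(iii)$ independence holds even over the field generated by the multiplicative periods of abelian varieties and the parameters of their algebraic points. The simplest case of $(iii)$ concerns an elliptic curve over $\Bbb F_q(t)$ with split multiplicative reduction at $\infty$. If $c(a)$ are the coefficients of its $L$-series, then
$$\prod_{N=0}^{\infty}\ \prod\Sb a\text{ monic}\\ \deg a=N\endSb a^{c(a)}\in\Bbb F_q((1/t))$$
is transcendental. For $GL_1$ the analogous products are algebraic, since they are given by Stark units (Hayes [7]).

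The main point is that a value of the regulator is algebraic modulo $p^n$-th powers for every $n$. We give a formula for these algebraic approximations, and it shows that the Galois group of $F$ acts on them as it acts on $H^1(X,\Bbb Z/p^n)$. An elementary lemma then reduces algebraic independence to multiplicative independence, and the latter is decided by $p$-adic monodromy.

The kernel and the image of the regulator in characteristic $p$ were studied by P\'al in [19]. In [20] he related its values on explicit elements for Drinfeld modular curves to $L$-series by the Rankin--Selberg method. That is the closest precursor of $(ii)$, whose proof here uses no modularity. The use of $p$-adic monodromy for transcendence goes back to Voloch [23], who proved that the period of a Tate curve is transcendental. Our Lemma 2.4 is an analogue of the Kolchin--Ostrowski theorem [12], and [15] surveys related questions of Ax--Schanuel type. The leading term is computed with a Bockstein map, a standard method used for example by Burns [2]. We know of no earlier transcendence result for the regulator or for the numbers in $(iii)$. We do not construct elements of $K_2$ here, and our method says nothing about $p$-adic fields.
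\enddefinition
\definition{Contents 1.2} The second chapter contains the criterion for algebraic independence (Theorem 2.3). In the third we compute the regulator modulo powers of $p$ and deduce its Galois equivariance (Theorem 3.3). These two results are combined in the fourth chapter to prove $(i)$. The fifth chapter gives a general description of leading terms (Proposition 5.5) and proves $(ii)$. In the last chapter we apply this description to automorphic forms and prove $(iii)$.
\enddefinition
\definition{Notation 1.3} Let $\Bbb F_q$ be the constant field of $F$ and let $C$ be the complete curve with function field $F$. Put $C-\{\infty\}=\text{Spec}(A)$ and $d=\deg\infty$, and let ord be the normalized valuation of $K$. We fix separable closures $F^s\subset K^s$, and write $\Bbb C_\infty$ for the completion of $K^s$ and $G$ for $\text{Gal}(F^s|F)$. Each place $v$ is extended to $F^s$, using the given embedding when $v=\infty$. Then $G_v$, $I_v$ and $\text{Frob}_v$ denote the decomposition group, the inertia group and the geometric Frobenius.

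By a Mumford curve we mean a smooth projective curve $X$ over $F$ of genus $g\geq1$ such that $X_K=\Delta\backslash\Omega$. Here $\Delta\subset PGL_2(K)$ is a Schottky group and $\Omega$ is its domain of discontinuity. As in [18], $K_2(X)$ is the kernel of the tame symbols on $K_2(F(X))$. Curves and classes defined over $\overline F$ are covered by enlarging $F$.
\enddefinition

\heading 2. A criterion for algebraic independence
\endheading

\definition{Notation 2.1} For a field $L$ of characteristic $p$ put $\Cal K(L)=\varprojlim L^*/L^{*p^n}$. We write this $\Bbb Z_p$-module additively. It is torsion-free because the $p$-th power map is injective. A separable extension of fields induces injections on the groups $L^*/L^{*p^n}$. Hence $\Cal K(K)$ and
$$\Cal K=\Cal K(F^s)$$
are submodules of $\Cal K(K^s)$. Let $\widehat u\in\Cal K(K^s)$ be the class of $u\in K^{s*}$. Since $u$ lies in a local field, $\widehat u=0$ if and only if $u$ is a root of unity. Put
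$$\Cal P=\{u\in K^{s*}\mid\widehat u\in\Cal K\}.$$
Thus $u\in\Cal P$ if and only if $u\in F^{s*}(K^{s*})^{p^n}$ for every $n$.

The group $G$ acts on $\Cal K$. By Hilbert's Theorem 90 the invariants of $\text{Gal}(F^s|L)$ in $F^{s*}/(F^{s*})^{p^n}$ are $L^*/L^{*p^n}$. Therefore $\Cal K^{G_v}\subseteq\Cal K(F_v)$, and the valuation at $v$ induces a map $\text{ord}_v:\Cal K^{I_v}\rightarrow\Bbb Z_p$.
\enddefinition
\definition{Definition 2.2} A finite-dimensional $p$-adic representation of an open subgroup of $G$ is pure of weight $k$ if the following holds at almost every place $x$. It is unramified at $x$, and the eigenvalues of $\text{Frob}_x$ are algebraic with all complex absolute values equal to $q_x^{k/2}$, where $q_x$ is the order of the residue field.

Put $\Cal V=\Cal K\otimes_{\Bbb Z_p}\overline{\Bbb Q}_p$. Consider the finite-dimensional subspaces of $\Cal V$ which are stable under some open subgroup of $G$ and are successive extensions of pure representations of weights at most $0$. The sum of two such subspaces is again one, so their union is a subspace $\Cal V_{\leq0}$. It has zero intersection with any finite sum of $G$-stable subspaces which are pure of positive weights.

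Let $B$ be an abelian variety over $F$ with split toric reduction at $\infty$, so that $B_K=\bold T/\Lambda_B$ for a split torus $\bold T$ and a lattice $\Lambda_B$. Consider the numbers $\mu(z)$, where $\mu$ is a character of $\bold T$ and $z\in\bold T(K^s)$ lies over a point of $B(F^s)$. They include the multiplicative periods of $B$. Let $\bold P\subset K^s$ be the field generated over $F^s$ by these numbers, for all such $B$.
\enddefinition
Our aim in this chapter is the following criterion.
\proclaim{Theorem 2.3} Let $u_1,\ldots,u_r\in\Cal P$. If $\widehat u_1,\ldots,\widehat u_r$ are linearly independent over $\Bbb Q$ modulo $\Cal V_{\leq0}$, then $u_1,\ldots,u_r$ are algebraically independent over $\bold P$.
\endproclaim
\proclaim{Lemma 2.4} Elements of $\Cal P$ lying in distinct cosets of $F^{s*}$ are linearly independent over $F^s$.
\endproclaim
\definition{Proof} Take a relation of minimal length. After absorbing the coefficients and dividing by the first term it reads $u_1+\cdots+u_r=0$, with $u_1=1$ and $r\geq2$. By minimality every $F^s$-linear relation among the $u_i$ is proportional to this one.

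Let $t\in F$ be a uniformizer at $\infty$ and let $m=p^n$. Then $1,t,\ldots,t^{m-1}$ is a basis of $F^s$ over $(F^s)^m$, and also of $K^s$ over $(K^s)^m$. Write $u_i=a_ib_i^m$ with $a_i\in F^{s*}$, $b_i\in K^{s*}$ and $a_1=b_1=1$. Expand $a_i=\sum_ka_{ik}^mt^k$ with $a_{ik}\in F^s$. The coefficient of $t^0$ in the relation gives
$$0=\sum_ia_{i0}^mb_i^m=\sum_i\frac{a_{i0}^m}{a_i}\,u_i.$$
The coefficient of $u_1$ is $1$, so $a_i=a_{i0}^m$ for every $i$. Thus $u_2$ is a $p^n$-th power for every $n$. It is therefore a root of unity and lies in $F^{s*}u_1$, a contradiction.\ $\square$
\enddefinition
\proclaim{Lemma 2.5} Each number $\mu(z)$ of Definition 2.2 lies in $\Cal P$, and its class lies in $\Cal V_{\leq0}$.
\endproclaim
\definition{Proof} Put $B_n=B^{(p^n)}$, and let $\text{Fr}^n:B\rightarrow B_n$ and $V^n:B_n\rightarrow B$ be the Frobenius and the Verschiebung. Over $K$ we have $B_n=\bold T/\Lambda_B^{p^n}$. The map $\text{Fr}^n$ is induced by the $p^n$-th power map of $\bold T$, and $V^n$ by the identity. In particular $B$ is ordinary and $V^n$ is \'etale.

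Let $M$ be the character group of $\bold T$ tensored with $\Bbb Z_p$. Then $M/p^n$ is the character group of $\ker\text{Fr}^n$. This makes $M$ a $G$-module, namely the \'etale $p$-adic Tate module of the dual of $B$. Both $M$ and $W=\varprojlim(\ker V^n)(F^s)$ are pure of weight $-1$.

The coboundary maps of the isogenies $\text{Fr}^n$ in flat cohomology,
$$B_n(F^s)\longrightarrow H^1_{fl}(F^s,\ker\text{Fr}^n)=\text{Hom}(M,F^{s*}/(F^{s*})^{p^n}),$$
are compatible with the Verschiebung maps. In the limit they give a $G$-equivariant homomorphism
$$\delta:\varprojlim B_n(F^s)\longrightarrow\text{Hom}(M,\Cal K).$$
Suppose that $z$ lies over $P\in B(F^s)$. Its image in $B_n(K^s)$ lies in the fibre of the \'etale map $V^n$ over $P$, so it is defined over $F^s$. These images form an element $\widetilde z$ of the limit. The fibre of $\text{Fr}^n$ over the image of $z$ is the torsor of $p^n$-th roots of $z$. Hence $\delta(\widetilde z)(\mu)$ is the class of $\mu(z)$, and $\mu(z)\in\Cal P$.

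The span $\Cal V_1$ of $\delta(W)(M)$ is a quotient of $W\otimes M\otimes\overline{\Bbb Q}_p$, so it has weight $-2$. If $\tau\in G$ fixes $P$, then $\tau\widetilde z-\widetilde z\in W$. Hence the span of $\Cal V_1$ and $\delta(\widetilde z)(M)$ is stable under the stabilizer of $P$. Its quotient by $\Cal V_1$ is a quotient of $M\otimes\overline{\Bbb Q}_p$, so it has weight $-1$.\ $\square$
\enddefinition
\definition{Proof of Theorem 2.3} Let $\Pi\subseteq\Cal P$ be the group generated by $F^{s*}$ and the numbers $\mu(z)$. The class of an element of $F^{s*}$ is fixed by an open subgroup. So by Lemma 2.5 the classes of all elements of $\Pi$ lie in $\Cal V_{\leq0}$. Hence distinct monomials in the $u_i$ lie in distinct cosets of $\Pi$. By Lemma 2.4 the sum of the $F^s$-spans of these cosets is direct. The monomials are therefore linearly independent over the span of $\Pi$, which is a ring with fraction field $\bold P$.\ $\square$
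\enddefinition

\heading 3. The regulator modulo powers of $p$
\endheading

\definition{Notation 3.1} Let $U\subset\Bbb P^1(\Bbb C_\infty)$ be a connected rational subdomain, that is, a non-empty complement of finitely many disjoint open disks. These disks are its boundary components. Let $\Cal M(U)$ be its field of meromorphic functions. For each boundary component $D$, P\'al defines a homomorphism $\{\cdot\}_D:K_2(\Cal M(U))\rightarrow\Bbb C_\infty^*$. It is obtained by approximating with rational functions and multiplying the tame symbols $\{\cdot\}_z$ over $z\in D$. We use three of its properties (Theorems 2.2 and 3.2, Lemmas 3.3 and 3.5 and Proposition 4.2 of [18]).
\roster
\item"$(a)$" It is invariant under M\"obius transformations. It is also unchanged when $U$ is shrunk, as long as $D$ remains a boundary component.
\item"$(b)$" For every $\xi$ we have $\prod_D\{\xi\}_D\cdot\prod_{z\in U}\{\xi\}_z=1$.
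\item"$(c)$" If $\xi$, $U$ and $D$ are defined over a finite extension of $K$ inside $K^s$, then $\{\xi\}_D\in K^{s*}$.
\endroster
Since $K^s$ is dense in $\Bbb C_\infty$, every disk is defined over such an extension.
\enddefinition
\definition{Definition 3.2} Let $X$ be a Mumford curve and put $\Lambda=\Delta^{ab}$. By section I.4 of [6], in a suitable coordinate there are free generators $\delta_1,\ldots,\delta_g$ of $\Delta$ and bounded open disks $D_k^-$, $D_k^+$ with the following properties. The corresponding closed disks $\overline D{}_k^\pm$ are disjoint, and
$$\delta_k(\Bbb P^1-\overline D{}_k^-)=D_k^+,\qquad\delta_k(\Bbb P^1-D_k^-)=\overline D{}_k^+.$$
The complement $\Cal F$ of the $2g$ open disks lies in $\Omega$. If $S_k$ is the circle $\overline D{}_k^--D_k^-$, then $\Cal F^\circ=\Cal F-\bigcup_kS_k$ maps bijectively onto $X(\Bbb C_\infty)$.

For $\alpha\in K_2(X)$ let $\{\alpha\}_k$ be the value of $\{\cdot\}_{D_k^+}$ on the pull-back of $\alpha$ to $\Cal F$. The disk $D_k^+$ determines an oriented edge of the reduction graph. The loop $\delta_k$ crosses this edge once, and the other loops $\delta_l$ avoid it. The number $\{\alpha\}_k$ is the value on this edge of the harmonic cochain of Definition 5.15 of [18]. In particular it lies in $K^*$. Identifying harmonic cochains with elements of $\Lambda\otimes K^*$, we get
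$$\{\alpha\}=\sum_k\delta_k\otimes\{\alpha\}_k.$$
For $\chi\in\text{Hom}(\Lambda,\Bbb Z)$ put $\{\alpha\}_\chi=\prod_k\{\alpha\}_k^{\chi(\delta_k)}$. The value of the cochain on any edge has this form.

A homomorphism $\Lambda\rightarrow\Bbb Z/p^n$ defines an \'etale torsor $\Delta\backslash(\Omega\times\Bbb Z/p^n)$ over $X_K$. This gives an injection
$$\text{Hom}(\Lambda,\Bbb Z/p^n)\longrightarrow H^1(X_{K^s},\Bbb Z/p^n)=H^1(X_{F^s},\Bbb Z/p^n).$$
The target has at most $p^{ng}$ elements, so the map is bijective and $X$ is ordinary. Thus
$$H=H^1(X_{F^s},\Bbb Z_p)=\text{Hom}(\Lambda,\Bbb Z_p)$$
is a $G$-module on which $G_\infty$ acts trivially. At a place of good ordinary reduction it is unramified, and its Frobenius eigenvalues are the $p$-adic units among those on the $\ell$-adic $H^1$. So $H$ is pure of weight $1$.
\enddefinition
\proclaim{Theorem 3.3} For every $\alpha\in K_2(X)$ the numbers $\{\alpha\}_\chi$ lie in $\Cal P$. The $\Bbb Z_p$-linear map $\kappa_\alpha:H\rightarrow\Cal K$ which sends $\chi\in\text{\rm Hom}(\Lambda,\Bbb Z)$ to the class of $\{\alpha\}_\chi$ is $G$-equivariant.
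\endproclaim
We start with a known fact about $C_2$-fields (compare [9]).
\proclaim{Lemma 3.4} Let $L$ be a field of transcendence degree two over $\overline{\Bbb F}_p$ and let $L'|L$ be a cyclic extension. Then the norm map $K_2(L')\rightarrow K_2(L)$ is surjective.
\endproclaim
\definition{Proof} Let $f_1,f_2\in L^*$. Let $\Cal D$ be the division algebra equivalent to the cyclic algebra defined by $L'|L$ and $f_1$, and let $e$ be its degree. The form $\text{Nrd}(z)-f_2w^e$ has degree $e$ in $e^2+1$ variables, so it has a non-trivial zero by the Tsen--Lang theorem. At such a zero $w\neq0$. Hence $f_2=\text{Nrd}(z)$ for some $z\in\Cal D$.

Let $M$ be a maximal subfield of $\Cal D$ containing $z$, so that $f_2=N_{M|L}(z)$. As $M$ splits the cyclic algebra, $f_1$ is the norm to $M$ of a unit $f'$ of $M\otimes_LL'$. By the projection formula the symbol $f_1\otimes f_2$ is the norm to $L$ of $f'\otimes z\in K_2(M\otimes_LL')$. This norm map factors through $K_2(L')$.\ $\square$
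\enddefinition
\definition{Definition 3.5} Let $m=p^n$, and let $L$ be a field with $\overline{\Bbb F}_pF\subseteq L\subseteq F^s$. Let $Y\rightarrow X_L$ be an \'etale $\Bbb Z/m$-torsor and let $\sigma$ be the action of $1\in\Bbb Z/m$. Let $L(Y)$ be the product of the function fields of the components of $Y$. We call $\beta\in K_2(L(Y))$ a lift of $\alpha$ if
$$\sum_{j\in\Bbb Z/m}\sigma^{j*}\beta=\alpha|_Y.$$
Lifts exist by Lemma 3.4: take an element of norm $\alpha$ on one component and zero on the others.

The tame symbol $\{\beta\}_y$ at a point $y\in Y(\overline F)$ lies in $F^{s*}$. Indeed it is the norm of the tame symbol at the closed point of $Y_{F^s}$ below $y$. Choose a function $i:Y(\overline F)\rightarrow\Bbb Z$ with $i(\sigma y)\equiv i(y)+1$ modulo $m$, and put
$$I(Y,\beta)=\prod_{y\in Y(\overline F)}\{\beta\}_y^{i(y)}\in F^{s*}/(F^{s*})^m.$$
Modulo $m$, two choices of $i$ differ by a function on $X(\overline F)$. The product of the $\{\beta\}_y$ over a fibre is a tame symbol of $\alpha$, hence equal to $1$. So $I(Y,\beta)$ does not depend on $i$.
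\enddefinition
\proclaim{Proposition 3.6} Let $\chi\in\text{\rm Hom}(\Lambda,\Bbb Z)$, let $Y$ be a torsor whose class over $F^s$ is $\chi$ modulo $m$, and let $\beta$ be a lift of $\alpha$. Then
$$I(Y,\beta)\equiv\{\alpha\}_\chi\mod(K^{s*})^m.$$
\endproclaim
\definition{Proof} Put $\chi_k=\chi(\delta_k)$. Over a finite separable extension of $K$ the map $\Omega\rightarrow X$ lifts to a map $f:\Omega\rightarrow Y$ with $f\circ\delta_k=\sigma^{\chi_k}\circ f$. For $j\in\Bbb Z/m$ put
$$\beta_j=f^*\sigma^{j*}\beta,\qquad b_{j,k}=\{\beta_j\}_{D_k^+}.$$
Then $\delta_k^*\beta_j=\beta_{j+\chi_k}$ and $\prod_jb_{j,k}=\{\alpha\}_k$. By 3.1$(c)$ each $b_{j,k}$ lies in $K^{s*}$.

The boundary components of $S_k$ are $D_k^-$ and $D_k'=\Bbb P^1-\overline D{}_k^-$. Apply 3.1$(b)$ to $\beta_j$ on $\Cal F$ and on each $S_k$, and divide the first identity by the others. This gives
$$\prod_{z\in\Cal F^\circ}\{\beta_j\}_z=\prod_k\frac{\{\beta_j\}_{D'_k}}{\{\beta_j\}_{D_k^+}}=\prod_k\frac{b_{j-\chi_k,k}}{b_{j,k}}.$$
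The second equality follows from 3.1$(a)$, because $\delta_k(D_k')=D_k^+$.

Raise this identity to the power $j$ and multiply over $j=0,\ldots,m-1$. Every point of $Y(\Bbb C_\infty)$ is uniquely of the form $\sigma^jf(z)$ with $z\in\Cal F^\circ$, and $\{\beta_j\}_z$ is the tame symbol of $\beta$ at this point. So the left side becomes $I(Y,\beta)$. On the right side the exponent of $b_{j,k}$ is congruent to $(j+\chi_k)-j=\chi_k$ modulo $m$. Up to an $m$-th power the right side is therefore $\prod_k\{\alpha\}_k^{\chi_k}$.\ $\square$
\enddefinition
\definition{Proof of Theorem 3.3} Take $L=F^s$. The proposition shows that $\{\alpha\}_\chi\in\Cal P$. It also shows that for every $\chi\in H$ the reduction of $\kappa_\alpha(\chi)$ modulo $m$ is $I(Y,\beta)$, for any torsor $Y$ of class $\chi$ and any lift $\beta$. Let $\tau\in G$. Since $X$ and $\alpha$ are defined over $F$, the conjugate $\tau\beta$ is a lift of $\alpha$ to the torsor $\tau Y$, whose class is $\tau\chi$. By transport of structure $I(\tau Y,\tau\beta)=\tau I(Y,\beta)$.\ $\square$
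\enddefinition
The rest of this chapter is needed only for Theorem 5.2.
\definition{Definition 3.7} Fix a regular proper flat model $\goth X\rightarrow C$ of $X$. We call $\alpha$ integral at $v$ if its tame symbols along the irreducible components of the fibre over $v$ are roots of unity.

Let $\Cal O_v^{sh}\subset F^s$ be the strict henselization at $v$, and let $\Gamma_v$ be the dual graph of the geometric fibre $\goth X_{\overline v}$. Then $H^1(\Gamma_v,\Bbb Z_p)$ consists of those classes in
$$H^1(\goth X_{\overline v},\Bbb Z_p)=H^1(\goth X\otimes\Cal O_v^{sh},\Bbb Z_p)$$
which vanish on the normalization of the reduced fibre.

The restriction map from this group to $H$ is injective. Indeed, a non-zero class in the kernel would come from a totally ramified $\Bbb Z_p$-extension of the fraction field of $\Cal O_v^{sh}$. This extension would be unramified along each component of the fibre, so the degrees of all its layers would divide the multiplicity of that component.

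Let $H_v\subseteq H^{G_v}$ be the saturation of the image of the Frobenius invariants of $H^1(\Gamma_v,\Bbb Z_p)$.
\enddefinition
\proclaim{Proposition 3.8} If $\alpha$ is integral at $v$, then $\text{\rm ord}_v\,\kappa_\alpha(\chi)=0$ for every $\chi\in H_v$.
\endproclaim
\definition{Proof} We may assume that $\chi$ comes from $H^1(\Gamma_v,\Bbb Z_p)$. Let $\goth Y\rightarrow\goth X\otimes\Cal O_v^{sh}$ be the corresponding $\Bbb Z/m$-torsor. Let $Y$ be its generic fibre and let $\beta$ be a lift of $\alpha$, both over the fraction field $L$ of $\Cal O_v^{sh}$. Choose an integer-valued function $i$ on the closed points of $\goth Y$ with $i(\sigma y)\equiv i(y)+1$. We compute $I(Y,\beta)$ using the composition of $i$ with the reduction map.

For a prime divisor $Z$ of $\goth Y$ let $\partial_Z\beta$ be the tame symbol along $Z$, and put
$$n(Z)=\sum_{y\in Z}i(y)\,\text{ord}_y(\partial_Z\beta),$$
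where $y$ runs over closed points. If $Z$ is horizontal, the product of the tame symbols of $\beta$ at the geometric points of $Z_L$ is the norm of $\partial_Z\beta$ to $L$. Hence $\text{ord}_v\,I(Y,\beta)$ is the sum of the $n(Z)$ over horizontal $Z$. At each closed point $y$ we have $\sum_{Z\ni y}\text{ord}_y(\partial_Z\beta)=0$, because the Gersten sequence is a complex. So it suffices to show that the sum of the $n(Z)$ over vertical $Z$ vanishes modulo $m$.

Let $Z$ be vertical. The torsor is trivial on the normalization of the fibre, so the $m$ divisors $\sigma^jZ$ are distinct. The functions $f_j=\partial_Z(\sigma^{j*}\beta)$ on $Z$ have product $\partial_Z\alpha$, which is constant. Modulo $m$ we get
$$\sum_jn(\sigma^jZ)\equiv\sum_j\sum_{y\in Z}(i(y)+j)\,\text{ord}_y(f_j)=\sum_{y\in Z}i(y)\,\text{ord}_y(\partial_Z\alpha)+\sum_jj\deg(\text{div}f_j)=0.$$
This holds for every $m=p^n$, so the claim follows from Proposition 3.6.\ $\square$
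\enddefinition

\heading 4. Algebraic relations among regulators
\endheading

\definition{Notation 4.1} Let $X_1,\ldots,X_r$ be Mumford curves, with repetitions allowed, and let $\alpha_i\in K_2(X_i)$. Let $J$ be the product of their Jacobians. In this chapter $\Lambda$ and $H$ denote the direct sums of the groups attached to the $X_i$ in Definition 3.2. The regulators together form an element $\{\alpha\}\in\Lambda\otimes K^*$, and $\{\alpha\}_\chi$ denotes its image under $\chi\in\text{Hom}(\Lambda,\Bbb Z)$.

By the Manin--Drinfeld theorem (chapter VI of [6]), $\Lambda$ is the period lattice of $J$. Hence $\text{End}_F(J)$ acts faithfully on $\Lambda$, compatibly with its action on $H=H^1(J_{F^s},\Bbb Z_p)$. Every abelian subvariety $B\subseteq J$ has split toric reduction at $\infty$, and its period lattice $\Lambda_B\subseteq\Lambda$ has rank $\dim B$.
\enddefinition
\proclaim{Theorem 4.2} There is an abelian subvariety $B\subseteq J$ over $F$ with the following properties.
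\roster
\item"$(i)$" The number $\{\alpha\}_\chi$ is a root of unity if and only if $\chi$ vanishes on $\Lambda_B$.
\item"$(ii)$" If the restrictions of $\chi_1,\ldots,\chi_s$ to $\Lambda_B$ are linearly independent, then $\{\alpha\}_{\chi_1},\ldots,\{\alpha\}_{\chi_s}$ are algebraically independent over $\bold P$.
\endroster
In particular the values of the regulators $\{\alpha_i\}$ generate a field of transcendence degree $\dim B$, both over $F$ and over $\bold P$.
\endproclaim
We refer to [11] for the basic theory of $F$-isocrystals. Suppose that an overconvergent $F$-isocrystal on a dense open $U\subseteq C$ has constant Newton polygon and non-negative slopes. Then its slope zero part is a convergent sub-$F$-isocrystal, which corresponds to a $\Bbb Q_p$-representation of $\pi_1(U)$. We call this the unit-root representation. We need the following result, which is Theorem 1.3 of [22] combined with the irreducibility criterion stated after it, both in dual form. See also [3].
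\proclaim{Theorem 4.3 (Tsuzuki)} Consider the semisimple overconvergent $F$-isocrystals on $U$ whose simple constituents have constant Newton polygons with smallest slope $0$. On this category the unit-root representation is a fully faithful functor, and it takes simple objects to irreducible representations.
\endproclaim
\proclaim{Lemma 4.4} The $G$-module $H\otimes\Bbb Q$ is semisimple, and each of its endomorphisms is induced by an element of $\text{\rm End}_F(J)\otimes\Bbb Q_p$.
\endproclaim
\definition{Proof} Let $U$ be the locus where $J$ has good ordinary reduction. The first crystalline cohomology of $J$ over $U$ is a semisimple overconvergent $F$-isocrystal, and its endomorphisms are given by $\text{End}_F(J)\otimes\Bbb Q_p$. These are the main results of [21], which rest on de Jong's theorem [8]. The unit-root representation is $H\otimes\Bbb Q$.

Each simple summand is cut out by a non-zero idempotent of $\text{End}_F(J)\otimes\Bbb Q_p$. This algebra acts faithfully on $H\otimes\Bbb Q=\text{Hom}(\Lambda,\Bbb Q_p)$, so the summand has a non-zero slope zero part. Hence Theorem 4.3 applies.\ $\square$
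\enddefinition
\definition{Proof of Theorem 4.2} By Theorem 3.3 the maps $\kappa_{\alpha_i}$ add up to a $G$-equivariant map $\kappa:H\otimes\Bbb Q\rightarrow\Cal K\otimes\Bbb Q$. By Lemma 4.4 its kernel is the kernel of $e^*$ for some $e\in\text{End}_F(J)\otimes\Bbb Q_p$. Write $e=\sum_l\lambda_le_l$, where $e_l\in\text{End}_F(J)$ and the $\lambda_l\in\Bbb Q_p$ are linearly independent over $\Bbb Q$. Put $B=\sum_le_l(J)$. Then $\Lambda_B\otimes\Bbb Q=\sum_le_l(\Lambda\otimes\Bbb Q)$.

Let $\chi\in\text{Hom}(\Lambda,\Bbb Z)$. The forms $\chi\circ e_l$ take integer values. Therefore
$$\kappa(\chi)=0\iff\sum_l\lambda_l\,\chi\circ e_l=0\iff\chi\circ e_l=0\text{ for all }l\iff\chi(\Lambda_B)=0.$$
Since $\kappa(\chi)$ is the class of $\{\alpha\}_\chi$, this proves $(i)$. It also shows that in $(ii)$ the classes $\kappa(\chi_1),\ldots,\kappa(\chi_s)$ are linearly independent over $\Bbb Q$. They lie in a subspace of $\Cal V$ which is pure of weight $1$, so they remain independent modulo $\Cal V_{\leq0}$. Now $(ii)$ follows from Theorem 2.3.\ $\square$
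\enddefinition
\proclaim{Corollary 4.5} Let $X$ be a Mumford curve of genus $g$ with Jacobian $J$.
\roster
\item"$(i)$" Every value of the regulator on $K_2(X)$ is a root of unity or is transcendental over $\bold P$.
\item"$(ii)$" If $J$ is simple over $F$ and $\{\alpha\}$ has infinite order, then $\{\alpha\}_1,\ldots,\{\alpha\}_g$ are algebraically independent over $\bold P$.
\item"$(iii)$" If $\text{\rm End}_F(J)=\Bbb Z$ and $\{\alpha_1\},\ldots,\{\alpha_r\}$ are linearly independent over $\Bbb Z$, then the $rg$ numbers $\{\alpha_i\}_k$ are algebraically independent over $\bold P$.
\endroster
\endproclaim
\definition{Proof} The first two claims are immediate. For the third, a proper abelian subvariety of $J^r$ is killed by a non-zero homomorphism $(n_1,\ldots,n_r):J^r\rightarrow J$ with $n_i\in\Bbb Z$. If $B$ were proper, $\sum_in_i\{\alpha_i\}$ would have finite order.\ $\square$
\enddefinition
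\definition{Remark 4.6} By Theorem 5.13 of [18] the valuation of $\{\alpha\}$ is the tame regulator. So the hypotheses on the regulators in $(ii)$ and $(iii)$ hold as soon as the tame regulators are linearly independent, and this can be checked on the special fibre. Note also that Definition 3.5 does not involve $\infty$. Hence the same subvariety $B$ works at every place where the $X_i$ are Mumford curves.
\enddefinition

\heading 5. The leading term formula
\endheading

\definition{Definition 5.1} Put $h=(q-1)|\text{Pic}(A)|$. For a non-zero ideal $\goth a$ of $A$ put $[\goth a]=a^{q-1}$, where $a$ generates $\goth a^{|\text{Pic}(A)|}$. This is a well-defined multiplicative map to $K^*$. It satisfies $[aA]=a^h$ and $\text{ord}[\goth a]=-h\deg(\goth a)/d$.

We call a Dirichlet series $Z(T)=\sum_{\goth a}c(\goth a)T^{\deg\goth a}$ entire if $\sum_{\goth a}c(\goth a)\psi([\goth a])T^{\deg\goth a}$ is a polynomial for every continuous character $\psi$ of $K^*$ of finite order. Equivalently, for every coset of an open subgroup of finite index in $K^*$ and all large $N$, the sum of the $c(\goth a)$ with $\deg\goth a=N$ and $[\goth a]$ in this coset is zero.

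Suppose that $Z$ is entire and has coefficients in the ring of integers $\Cal O$ of a finite extension of $\Bbb Q_p$. Then for every continuous homomorphism $\phi:K^*\rightarrow\Bbb Z_p$ the series
$$Z^{(k)}(\phi)=\sum_{N=0}^\infty\ \sum_{\deg\goth a=N}c(\goth a)\phi([\goth a])^k$$
converges in $\Cal O$. It is the $k$-th derivative of the $p$-adic $L$-function at the trivial character in the direction $\phi$. If $Z(T)=(1-T^d)^rZ_0(T)$ with $Z_0$ a polynomial, then
$$Z^{(r)}(\text{ord})=r!\,h^rZ_0(1).\tag5.1.1$$
The homomorphisms $\phi$ extend to $\Cal K(K)$, which is a product of copies of $\Bbb Z_p$, and they separate its points.

For a Mumford curve $X$ write the $L$-function of $H^1(X)$ as
$$L(X,s)=(1-T^d)^{-g}Z_X(T),\qquad T=q^{-s},$$
where $Z_X$ is the Euler product over the places other than $\infty$. The Jacobian has toric reduction at $\infty$, so it has no isotrivial factor over $\overline F$. Hence all twists of $L(X,s)$ by characters of finite order are polynomials, and $Z_X$ is entire. By purity $L(X,0)\neq0$.
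\enddefinition
\proclaim{Theorem 5.2} Let $X$ be a Mumford curve of genus $g$, and let $\alpha_1,\ldots,\alpha_g\in K_2(X)$ be integral at every place $v\neq\infty$. For a continuous homomorphism $\phi:K^*\rightarrow\Bbb Z_p$ put
$$R_\phi=\det\big(\phi(\{\alpha_i\}_k)\big)_{1\leq i,k\leq g}.$$
Then $Z_X^{(k)}(\phi)=0$ for $k<g$, and
$$Z_X^{(g)}(\phi)\cdot R_{\text{\rm ord}}=g!\,h^g\,L(X,0)\cdot R_\phi.$$
\endproclaim
We work in a setting which also covers the next chapter.
\definition{Definition 5.3} Let $Z(T)=\prod_{v\neq\infty}P_v(T^{\deg v})^{-1}$ be entire, with $P_v\in1+T\Cal O[T]$, and let $r\geq1$ be its order of vanishing at $T=1$. A unit-root structure for $Z$ consists of a dense open $U\subseteq\text{Spec}(A)$, with complement $S$ in $\text{Spec}(A)$, and a continuous representation of $\pi_1(U)$ on a finite free $\Cal O$-module $W$, with the following properties and data.
\roster
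\item"$(a)$" There is an $\eta>0$ such that for every closed point $x\in U$
$$P_x(T)=\det(1-T\,\text{Frob}_x|W)\cdot\prod_\gamma(1-\gamma T),$$
where each $\gamma$ has $p$-adic valuation at least $\eta\deg x$. Moreover $1$ is not an eigenvalue of $\text{Frob}_x$ on $W$.
\item"$(b)$" For each $v\in S$ we are given a saturated submodule $W_v\subseteq W^{G_v}$. Its rank is the order of vanishing of $P_v$ at $1$.
\item"$(c)$" We are given linearly independent vectors $w_1,\ldots,w_r\in W^{G_\infty}$.
\endroster
Let $\Cal G$ be the constructible sheaf on $\text{Spec}(A)$ which is contained in the direct image of $W$, agrees with $W$ on $U$, and has stalk $W_v$ at each $v\in S$. Let $\Cal E$ be the module of $\Cal O$-linear $G$-equivariant maps $\kappa:W\rightarrow\Cal K\otimes_{\Bbb Z_p}\Cal O$ such that $\text{ord}_v\,\kappa(W_v)=0$ for all $v\in S$. We write $H^i_c(A,\cdot)$ for the \'etale cohomology of $\text{Spec}(A)$ with compact support, and $\partial_v$ for the boundary maps from local cohomology to cohomology with compact support.
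\enddefinition
\proclaim{Lemma 5.4} There is an isomorphism $\kappa\mapsto\lambda_\kappa$ from $\Cal E$ onto $\text{\rm Hom}_{\Cal O}(H^2_c(A,\Cal G),\Cal O)$ such that
$$\lambda_\kappa(\partial_\infty(w\cup\theta))=\theta(\kappa(w))$$
for all $w\in W^{G_\infty}$ and $\theta\in H^1(K,\Bbb Z_p)$. On the right $\theta$ is viewed as a character of $\Cal K(K)$ by local class field theory.
\endproclaim
\definition{Proof} Put $W_n=W/p^n$ and let $W_n^D$ be its Cartier dual. By Artin--Mazur--Milne duality (Theorem III.8.2 of [17], Theorem 1.1 of [4]) the dual of the finite group $H^2_c(U,W_n)$ is $H^1_{fl}(U,W_n^D)$. Under this duality $\partial_v$ is adjoint to restriction to $F_v$.

By Kummer theory $H^1_{fl}(U,W_n^D)$ is the group of homomorphisms of \'etale sheaves $W_n\rightarrow\Bbb G_m/\Bbb G_m^{p^n}$ on $U$. These are the $G$-equivariant maps $W_n\rightarrow F^{s*}/(F^{s*})^{p^n}$ whose valuation at every $x\in U$ vanishes modulo $p^n$.

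Now let $\kappa:W\rightarrow\Cal K$ be any equivariant map. For $x\in U$ the linear form $\text{ord}_x\circ\kappa$ is invariant under $\text{Frob}_x$, so it is zero by 5.3$(a)$. The condition on valuations is thus automatic in the limit. Also $H^3_c(U,W_n)=0$, so $H^2_c(U,W_n)=H^2_c(U,W)/p^n$. We obtain
$$\text{Hom}_{\Bbb Z_p}(H^2_c(U,W),\Bbb Z_p)=\text{Hom}_G(W,\Cal K).$$
Tensor with $\Cal O$ and take the $\Cal O$-linear maps on both sides. By adjointness, with a suitable choice of sign, $\lambda_\kappa(\partial_v(w\cup\theta))=\theta(\kappa(w))$ for all $v\notin U$, $w\in W^{G_v}$ and $\theta\in H^1(F_v,\Bbb Z_p)$.

Finally, if $k_v$ is the residue field at $v$, there is an exact sequence
$$\bigoplus_{v\in S}H^1(k_v,W_v)\longrightarrow H^2_c(U,W)\longrightarrow H^2_c(A,\Cal G)\longrightarrow0.$$
The image of the first map is generated by the classes $\partial_v(w\cup\theta)$ with $w\in W_v$ and $\theta$ unramified. So $\lambda_\kappa$ factors through $H^2_c(A,\Cal G)$ exactly when $\kappa\in\Cal E$.\ $\square$
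\enddefinition
\proclaim{Proposition 5.5} Suppose that $Z$ has a unit-root structure. Then $\Cal E$ has rank $r$. For every basis $\kappa_1,\ldots,\kappa_r$ of $\Cal E\otimes\Bbb Q$ there is a constant $c\neq0$ such that for all $\phi$
$$Z^{(k)}(\phi)=0\quad(k<r),\qquad Z^{(r)}(\phi)=c\cdot\det\big(\phi(\kappa_i(w_j))\big).$$
\endproclaim
\definition{Proof} By class field theory there is a $\theta\in H^1(\text{Spec}(A),\Bbb Z_p)$ with $\theta(\text{Frob}_v)=\phi([v])$ for all $v\neq\infty$. Its restriction to $K^*$ is $\pm h\phi$. Let $R=\Cal O[\epsilon]/(\epsilon^{r+1})$, let $\goth m$ be its maximal ideal, and let $R\langle T\rangle$ be the ring of power series whose coefficients tend to zero. Let $\Cal G_\phi$ be the twist of $\Cal G\otimes_{\Cal O}R$ by the character $(1+\epsilon)^\theta$. Put $\psi(\goth a)=(1+\epsilon)^{\phi([\goth a])}$ and
$$Z_\phi(T)=\sum_{\goth a}c(\goth a)\psi(\goth a)T^{\deg\goth a}.$$
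This series lies in $R\langle T\rangle$ because $Z$ is entire.

Consider the perfect complex $R\Gamma_c(A\otimes\overline{\Bbb F}_q,\Cal G_\phi)$ of $R$-modules. Its reduction modulo $\goth m$ has no $H^0$, because the $W_v$ are saturated and $\text{Spec}(A)$ is not complete. It has no cohomology above degree $1$ either, because a complete curve over $\overline{\Bbb F}_q$ has $p$-cohomological dimension at most $1$. So the complex is a finite free $R$-module $M_\phi$ placed in degree $1$. The module $M=M_\phi/\epsilon M_\phi$ does not depend on $\phi$. Let $\Phi$ be the geometric Frobenius acting on these modules. Then
$$H^1_c(A,\Cal G)=\ker(1-\Phi|M),\qquad H^2_c(A,\Cal G)=M/(1-\Phi)M.$$

Emerton and Kisin [5] proved that the $L$-function of a flat constructible $R$-sheaf agrees with the determinant given by its cohomology with compact support, up to a factor in $1+\goth mTR\langle T\rangle$. Thus $L(\Cal G_\phi,T)$ equals $\det(1-T\Phi|M_\phi)$ up to such a factor. By 5.3$(a)$ the product of the factors $1-\gamma\psi(x)T^{\deg x}$ over all $x\in U$ converges in the same group. For $v\in S$ write $P_v=(1-T)^{\text{rank}\,W_v}Q_v$, so that $Q_v(1)\neq0$. We get
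$$Z_\phi(T)\prod_{v\in S}Q_v(\psi(v)T^{\deg v})=u(T)\det(1-T\Phi|M_\phi),\qquad u\in R\langle T\rangle^*.\tag5.5.1$$
The reduction of $u$ modulo $\epsilon$ does not depend on $\phi$.

Reducing (5.5.1) modulo $\epsilon$ shows that $1$ is an eigenvalue of $\Phi$ on $M$ of algebraic multiplicity $r$. By 5.3$(a)$ we have $W^G=0$, so the $\Phi$-invariant vectors $m_j=\partial_\infty(w_j)$ are linearly independent. They therefore span the generalized eigenspace. Hence $M\otimes\Bbb Q$ is the direct sum of the kernel and the image of $1-\Phi$. In particular $H^2_c(A,\Cal G)$ has rank $r$, and so does $\Cal E$ by Lemma 5.4.

Lift the $m_j$ to $\widetilde m_j\in M_\phi$. Complete them to a basis of $M_\phi\otimes\Bbb Q$ by lifting a basis of the image of $1-\Phi$. The vector $(1-\Phi)\widetilde m_j$ is divisible by $\epsilon$. Up to sign, the class of the quotient in $M/(1-\Phi)M$ is the image of $m_j$ under the connecting map of
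$$0\longrightarrow\Cal G\longrightarrow\Cal G_\phi/\epsilon^2\longrightarrow\Cal G\longrightarrow0.$$
This image is $\pm m_j\cup\theta=\pm\partial_\infty(w_j\cup\theta)$. By Lemma 5.4 the value of $\lambda_{\kappa_i}$ on it is $\pm h\phi(\kappa_i(w_j))$, with a sign independent of $i$, $j$ and $\phi$. Since $\epsilon^{r+1}=0$, expanding the determinant and putting $T=1$ in (5.5.1) gives
$$Z_\phi(1)=c'\epsilon^r\det\big(\phi(\kappa_i(w_j))\big),$$
where $c'\neq0$ does not depend on $\phi$. On the other hand
$$Z_\phi(1)=\sum_{k=0}^r\epsilon^k\sum_{\goth a}c(\goth a)\binom{\phi([\goth a])}k.$$
Comparing coefficients, we find by induction that $Z^{(k)}(\phi)=0$ for $k<r$. The coefficient of $\epsilon^r$ is then $Z^{(r)}(\phi)/r!$.\ $\square$
\enddefinition
\definition{Proof of Theorem 5.2} The series $Z_X$ vanishes to order $g$ at $T=1$. We give it a unit-root structure with $\Cal O=\Bbb Z_p$ and $W=H$. Let $U$ be the locus of good ordinary reduction, so that 5.3$(a)$ holds. Let $w_1,\ldots,w_g$ be the basis dual to $\delta_1,\ldots,\delta_g$, and put $W_v=H_v$.

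To check 5.3$(b)$, recall that $P_v$ is the Frobenius polynomial of $H^1(\goth X_{\overline v},\Bbb Q_\ell)$ for $\ell\neq p$. The Frobenius acts with finite order on $H^1(\Gamma_v,\Bbb Q_\ell)$, and with weight one on the quotient. So the order of vanishing of $P_v$ at $1$ is the rank of $H_v$.

By Theorem 3.3 and Proposition 3.8 the maps $\kappa_{\alpha_i}$ lie in $\Cal E$, and $\phi(\kappa_{\alpha_i}(w_k))=\phi(\{\alpha_i\}_k)$. If these maps are linearly dependent, then $R_\phi=R_{\text{ord}}=0$. Otherwise Proposition 5.5 gives $Z_X^{(g)}(\phi)=cR_\phi$ for all $\phi$. In both cases
$$Z_X^{(g)}(\phi)R_{\text{ord}}=Z_X^{(g)}(\text{ord})R_\phi,$$
and the formula follows from (5.1.1). The vanishing of the lower derivatives is part of Proposition 5.5.\ $\square$
\enddefinition

\heading 6. Special values of automorphic $L$-functions
\endheading

\definition{Definition 6.1} Let $n\geq2$, and let $\pi$ be a cuspidal automorphic representation of $GL_n$ over $F$ whose component at $\infty$ is the Steinberg representation. Its central character is trivial on $K^*$, so it has finite order. Write
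$$L\big(s-\tfrac{n-1}2,\pi\big)=(1-T^d)^{-1}Z_\pi(T),\qquad Z_\pi(T)=\prod_{v\neq\infty}P_v(T^{\deg v})^{-1}=\sum_{\goth a}c(\goth a)T^{\deg\goth a}.$$
We use the following standard facts.

The coefficients of the $P_v$ are eigenvalues of Hecke operators on a lattice of $\Bbb Z$-valued cusp forms (see [14] for ramified $v$). So the $c(\goth a)$ are algebraic integers, and they generate a number field $E(\pi)$. The series $Z_\pi$ is entire by the theorem of Godement and Jacquet. By the functional equation $L(-\frac{n-1}2,\pi)\neq0$, so $Z_\pi$ has a simple zero at $T=1$.

By Lafforgue [16] every $\pi_v$ is tempered, and at unramified places the inverse roots of $P_v$ are pure of weight $n-1$. A twisted Steinberg block of size $m$ in $\pi_v$ can only contribute an inverse root of absolute value $q_v^{(n-m)/2}$. Hence $P_v(1)\neq0$ unless $\pi_v$ is the Steinberg representation, in which case $P_v=1-T$.

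Choose a $\Bbb Z$-basis $e_1,\ldots,e_s$ of the ring of integers of $E(\pi)$, and write $c(\goth a)=\sum_kc_k(\goth a)e_k$. The special values of $\pi$ are the numbers
$$\Cal L_k(\pi)=\prod_{N=0}^\infty\ \prod_{\deg\goth a=N}[\goth a]^{c_k(\goth a)}\in K^*,\qquad k=1,\ldots,s.$$
The products converge, because $Z_\pi$ is entire and all $[\goth a]$ of a given degree have the same valuation. We call $\pi$ and $\pi'$ conjugate if some isomorphism $E(\pi)\rightarrow E(\pi')$ carries each $c(\goth a)$ to the corresponding coefficient of $\pi'$.
\enddefinition
\proclaim{Theorem 6.2} Let $\pi_1,\ldots,\pi_r$ be pairwise non-conjugate representations as above, of arbitrary ranks $n_i\geq2$. Then the $\sum_i[E(\pi_i):\Bbb Q]$ numbers $\Cal L_k(\pi_i)$ are algebraically independent over $\bold P$.
\endproclaim
\proclaim{Lemma 6.3} For every embedding $\iota:E(\pi)\rightarrow\overline{\Bbb Q}_p$ the series $\iota Z_\pi$ has a unit-root structure. The representation $W\otimes_{\Cal O}\overline{\Bbb Q}_p$ of $G$ is irreducible and pure of weight $n-1$, and it determines the coefficients $\iota c(\goth a)$.
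\endproclaim
\definition{Proof} By Theorem 4.2.2 of [1] there is an absolutely irreducible overconvergent $F$-isocrystal $\Cal N$ on a dense open $U\subseteq\text{Spec}(A)$ whose Euler factor at every place $v$ is given by $\iota P_v$. Here $P_\infty=1-T$, and the coefficients of $\Cal N$ lie in a finite extension $\Cal O[1/p]$ of $\Bbb Q_p$. Shrink $U$ so that the Newton polygon is constant. The slopes are non-negative because the $P_x$ have integral coefficients. Let $W$ be a stable $\Cal O$-lattice in the unit-root representation. It is pure of weight $n-1$ and satisfies 5.3$(a)$.

To obtain the data in 5.3$(b)$ and $(c)$ we must show that $W^{G_v}\neq0$ whenever $\pi_v$ is Steinberg. The Euler factor of $\Cal N$ at $v$ is the Frobenius polynomial on the space of horizontal sections over the Robba ring $\Cal R$ at $v$. It equals $1-T$. So by Hilbert's Theorem 90 there is a non-zero section $y$ over $\Cal R$ which is fixed by the semilinear Frobenius.

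The generic slopes are non-negative, so over the bounded Robba ring $\Cal R^{bd}$ there is a basis in which the Frobenius matrix $N$ has integral entries. In this basis $y=N\varphi(y)$, where $\varphi$ is the Frobenius lift. For such a matrix the map $y\mapsto y-N\varphi(y)$ is bijective on column vectors with entries in $\Cal R/\Cal R^{bd}$ (Proposition 1.2.6 of [10]). Hence $y$ is bounded.

Over the $p$-adic completion of $\Cal R^{bd}$, a vector fixed by Frobenius maps to zero in the quotient of positive slopes. So $y$ is a Frobenius-fixed vector of the slope zero part, that is, a non-zero element of $W^{G_v}\otimes\Bbb Q$.

The case $v=\infty$ shows that $W\neq0$. After forgetting its coefficients $\Cal N$ is semisimple and isotypic, so it belongs to the category of Theorem 4.3. Therefore $W\otimes\Bbb Q$ is semisimple and has only scalar $\Cal O$-linear endomorphisms, which makes it absolutely irreducible. By full faithfulness it determines $\Cal N$ on a dense open set, and hence all the Euler factors.\ $\square$
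\enddefinition
\definition{Proof of Theorem 6.2} Let $\pi$ be one of the $\pi_i$ and let $\iota$ be an embedding of $E(\pi)$ in $\overline{\Bbb Q}_p$. Put
$$x(\pi,\iota)=\sum_k\widehat{\Cal L_k(\pi)}\otimes\iota(e_k)\in\Cal K(K)\otimes_{\Bbb Z_p}\overline{\Bbb Q}_p.$$
For every $\phi$ we have $\phi(x(\pi,\iota))=(\iota Z_\pi)^{(1)}(\phi)$. Taking $\phi=\text{ord}$ and using (5.1.1), we see that $x(\pi,\iota)\neq0$. The homomorphisms $\phi$ separate points, so Lemma 6.3 and Proposition 5.5 give
$$x(\pi,\iota)=c\cdot\kappa(w_1)$$
for some $\kappa\in\Cal E$. Thus $x(\pi,\iota)$ is a non-zero vector in a $G$-stable subspace of $\Cal V$ isomorphic to $W\otimes_{\Cal O}\overline{\Bbb Q}_p$.

By Lemma 6.3 the subspaces attached to the different pairs $(\pi_i,\iota)$ are irreducible, pairwise non-isomorphic and pure of positive weights. Hence the vectors $x(\pi_i,\iota)$ are linearly independent over $\overline{\Bbb Q}_p$ modulo $\Cal V_{\leq0}$.

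The matrices $(\iota(e_k))$ are invertible. So the classes of the $\Cal L_k(\pi_i)$ also lie in $\Cal V$, and they too are linearly independent modulo $\Cal V_{\leq0}$. Their images in $\Cal K(K^s)/\Cal K$ are therefore torsion, so some $p$-power of each $\Cal L_k(\pi_i)$ lies in $\Cal P$. Theorem 2.3 applied to these powers finishes the proof.\ $\square$
\enddefinition
\definition{Example 6.4} Let $X$ be an elliptic curve over $F$ with split multiplicative reduction at $\infty$, and let $\pi$ be the associated representation of $GL_2$. Then $E(\pi)=\Bbb Q$ and $Z_\pi=Z_X$, so there is a single special value $\Cal L(X)$. By the main theorem of [13] there is an $\alpha\in K_2(X)$ which is integral away from $\infty$ and has $\text{ord}\{\alpha\}\neq0$. Theorem 5.2 says that
$$\Cal L(X)^{\text{ord}\{\alpha\}}=\{\alpha\}^{hL(X,0)}$$
up to a root of unity. By Theorem 6.2 the numbers $\Cal L(X)$, with one curve $X$ from each isogeny class, are algebraically independent over the field generated by all their Tate periods. When $A=\Bbb F_q[t]$, the number $\Cal L(X)$ is the $(q-1)$-st power of the product displayed in 1.1.
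\enddefinition

\Refs
\ref\no 1\by T. Abe\paper Langlands correspondence for isocrystals and the existence of crystalline companions for curves\jour J. Amer. Math. Soc.\vol 31\yr 2018\pages 921--1057\endref
\ref\no 2\by D. Burns\paper Congruences between derivatives of geometric $L$-functions\jour Invent. Math.\vol 184\yr 2011\endref
\ref\no 3\by M. D'Addezio\paper Parabolicity conjecture of $F$-isocrystals\jour Ann. of Math.\vol 198\yr 2023\endref
\ref\no 4\by C. Demarche and D. Harari\paper Artin--Mazur--Milne duality for fppf cohomology\jour Algebra Number Theory\vol 13\yr 2019\endref
\ref\no 5\by M. Emerton and M. Kisin\paper Unit $L$-functions and a conjecture of Katz\jour Ann. of Math.\vol 153\yr 2001\pages 329--354\endref
\ref\no 6\by L. Gerritzen and M. van der Put\book Schottky groups and Mumford curves\bookinfo Lecture Notes in Math. 817\publ Springer\yr 1980\endref
\ref\no 7\by D. Hayes\paper The refined $\goth p$-adic abelian Stark conjecture in function fields\jour Invent. Math.\vol 94\yr 1988\endref
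\ref\no 8\by A. J. de Jong\paper Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic\jour Invent. Math.\vol 134\yr 1998\endref
\ref\no 9\by K. Kato and T. Kuzumaki\paper The dimension of fields and algebraic $K$-theory\jour J. Number Theory\vol 24\yr 1986\endref
\ref\no 10\by K. Kedlaya\paper Slope filtrations for relative Frobenius\jour Ast\'erisque\vol 319\yr 2008\endref
\ref\no 11\by K. Kedlaya\paper Notes on isocrystals\jour J. Number Theory\vol 237\yr 2022\endref
\ref\no 12\by E. Kolchin\paper Algebraic groups and algebraic dependence\jour Amer. J. Math.\vol 90\yr 1968\endref
\ref\no 13\by S. Kondo and S. Yasuda\paper On the second rational $K$-group of an elliptic curve over global fields of positive characteristic\jour Proc. London Math. Soc.\vol 102\yr 2011\endref
\ref\no 14\by S. Kondo and S. Yasuda\paper Local $L$ and epsilon factors in Hecke eigenvalues\jour J. Number Theory\vol 132\yr 2012\endref
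\ref\no 15\by P. Kowalski\paper Positive characteristic Ax--Schanuel\jour Model Theory\vol 3\yr 2024\pages 685--700\endref
\ref\no 16\by L. Lafforgue\paper Chtoucas de Drinfeld et correspondance de Langlands\jour Invent. Math.\vol 147\yr 2002\endref
\ref\no 17\by J. S. Milne\book Arithmetic duality theorems\bookinfo second edition\yr 2006\endref
\ref\no 18\by A. P\'al\paper A rigid analytical regulator for the $K_2$ of Mumford curves\paperinfo arXiv:0912.3113\endref
\ref\no 19\by A. P\'al\paper On the kernel and the image of the rigid analytic regulator in positive characteristic\paperinfo arXiv:0912.3115\endref
\ref\no 20\by A. P\'al\paper The rigid analytical regulator and $K_2$ of Drinfeld modular curves\paperinfo arXiv:0912.3123\endref
\ref\no 21\by A. P\'al\paper The $p$-adic monodromy group of abelian varieties over global function fields of characteristic $p$\jour Doc. Math.\vol 27\yr 2022\endref
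\ref\no 22\by N. Tsuzuki\paper Minimal slope conjecture of $F$-isocrystals\jour Invent. Math.\vol 231\yr 2023\endref
\ref\no 23\by J. F. Voloch\paper Transcendence of elliptic modular functions in characteristic $p$\jour J. Number Theory\vol 58\yr 1996\endref
\endRefs

\enddocument
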